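# Powerdomains of Arbitrary DCPOs via Generic Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algebraic effect is modelled in domain theory by a free DCPO algebra. The general constructions of such algebras define the order inductively and do not say which elements are comparable. We answer this question over every DCPO for the seven standard theories of nondeterministic, probabilistic and mixed choice. The order and the Scott topology are determined by *generic tests*, which are sets of monotone numerical functions satisfying a relaxed form of continuity. In particular, the convex powerdomain of any DCPO embeds in the product of its lower and upper powerdomains. Ordinary continuous tests suffice for DCPOs obtained from a continuous one by countably many relations, but not in general. We deduce that no valuations monad on DCPOs is presented by a signature, even an infinitary one, and we refute a conjecture of Jia, Lindenhovius, Mislove and Zamdzhiev. Finally, we prove a Hahn–Banach theorem for arbitrary Kegelspitzen.

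**Keywords:** domain theory, algebraic effects, free algebras, powerdomains, valuations.

## 1 Introduction

Denotational semantics in the style of Scott interprets types as directed complete partial orders (DCPOs) and programs as continuous maps. To add an effect, one names its operations and their laws. Computations with results in $D$ are then elements of the free algebra $T(D)$.

Van Collem, Van der Weide and Geuvers [1] construct $T(D)$ for a general notion of signature as a quotient inductive-inductive type. As in the construction by presentations [13], an inequality holds in $T(D)$ when it has a derivation, which may have transfinite depth. To reason about programs, one also wants to know which inequalities these are.

For the standard forms of choice over *continuous* DCPOs, the classical answer is given by tests. A continuous map $h:D\to[0,1]$ assigns to each computation its best, worst or expected score, and $x\sqsubseteq y$ holds exactly when $y$ always scores at least as well as $x$. This underlies the descriptions of powerdomains by sets, valuations and convex sets of valuations [2, 10, 12, 15]. Over arbitrary DCPOs, the same answer is correct for the lower powerdomain and incorrect for the upper one [6]. For probabilistic choice it was conjectured, in an equivalent form, in [11].

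We show that a single modification makes the answer correct for all DCPOs. A continuous test has to respect all directed suprema at once. A generic test may respect them one at a time, raising its values whenever it is confronted with a new directed set.

### 1.1 Contribution and Overview

After the preliminaries in Section 2, we define generic tests in Section 3. Section 4 introduces a *coupling condition*, which mentions only free algebras on finite sets. The main results are the following.

- For every finitary signature with couplings, generic tests determine the order and the Scott topology of $T(D)$, for every DCPO $D$ (Theorem 5.3). Ordinary tests suffice if $D$ is countably related (Theorem 5.5).
- All seven standard theories have couplings. This yields representations of their free algebras over arbitrary DCPOs (Section 6).
- For six of the seven theories, ordinary tests fail on a countable complete lattice. Consequently, neither the valuations monad nor any submonad containing the fair coin is the free algebra monad of a signature (Section 7).
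- Every Kegelspitze, free or not, is separated by linear generic tests (Section 8).

Section 9 discusses related work, and Section 10 concludes.

### 1.2 Foundations

We work in classical set theory with choice, and we use free algebras only through their universal property. Unlike the development in [1], our proofs are not constructive and have not been formalized.

## 2 Preliminaries on DCPO Algebras

We use the terminology of [2]. Unless stated otherwise, topological notions refer to the Scott topology, and a set is regarded as a discrete DCPO. A subset $G$ *generates* $D$ if no proper subset of $D$ that is closed under directed suprema contains $G$. We write $\mathbb I=[0,1]$.

As in [1], a *signature* consists of operation symbols and inequalities between terms. Each symbol has a set $B$ as its arity and a DCPO $C$ of parameters. An *algebra* is a DCPO $A$ with a continuous map $A^B\times C\to A$ for each symbol, such that the inequalities hold. *Morphisms* are continuous maps that preserve the operations. A signature is *finitary* if all arities are finite. In that case free algebras exist [1, Section 7.4], [2, Section 6.1].

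We write $\eta:D\to T(D)$ for the unit, and $h^\dagger:T(D)\to A$ for the morphism extending a continuous map $h:D\to A$. For a set $I$, a map $a:I\to D$ and $k\in T(I)$, we put $k[a]=T(a)(k)$. We call $k\in T(I)$ a *term* if it is obtained from the elements $\eta(i)$ by the operations alone.

**Example 2.1.** The *seven standard theories* are the following.

- The *convex* theory has an associative, commutative and idempotent operation $\cup$. The *lower* theory adds $x\sqsubseteq x\cup y$, and the *upper* theory adds $x\cup y\sqsubseteq x$.
- The *probabilistic* theory has operations $+_r$ for $r\in\mathbb I$, subject to the equations satisfied by $rx+(1-r)y$ in real vector spaces. It also has a constant $0$ and a unary operation with parameter DCPO $\mathbb I$, satisfying $r\cdot x=x+_r0$. Its algebras are the *Kegelspitzen* [15].
- The lower, upper and convex *mixed* theories combine the probabilistic theory with one of the first three. They add the law $x+_r(y\cup z)=(x+_ry)\cup(x+_rz)$.

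Each theory has an algebra $R$ of *truth values*. For the probabilistic theory, $R$ is $\mathbb I$ with its usual convex combinations. Write $\mathbb I^\vee$ and $\mathbb I^\wedge$ for $\mathbb I$ with $\cup$ interpreted as maximum and minimum, respectively. We take $R=\mathbb I^\vee$ for the lower theories, $R=\mathbb I^\wedge$ for the upper ones, and $R=\mathbb I^\vee\times\mathbb I^\wedge$ for the convex ones.

**Lemma 2.2.** *Consider a signature whose free algebras exist.*

1. *For every algebra $A$ and set $I$, the map $T(I)\times A^I\to A$ sending $(k,c)$ to $c^\dagger(k)$ is continuous. In particular, $k[a]$ is continuous in $k$ and $a$.*
2. *Suppose the signature is finitary and $G$ generates $D$. Let $F$ be the set of all $k[a]$, with $I$ finite, $k\in T(I)$ a term and $a:I\to G$. Then $F$ generates $T(D)$. Moreover, every open neighbourhood of $x\in T(D)$ contains an element of $F$ below $x$.*

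*Proof.* (1) The continuous maps $A^I\to A$ form an algebra under the pointwise operations. Extend the map sending $i$ to the $i$-th projection to a morphism on $T(I)$. Its composite with evaluation at $c$ is $c^\dagger$, so uncurrying gives the claim.

(2) The set $F$ is closed under the operations. So is its closure $\overline F$ under directed suprema, as one sees by treating the finitely many arguments one at a time. Since $\overline F$ contains $\eta(G)$, it contains $\eta(D)$. Freeness gives $\overline F=T(D)$.

The set of those $x$ that lie in the Scott closure of $F\cap{\downarrow}x$ contains $F$ and is closed under directed suprema. Hence it is all of $T(D)$. ∎

## 3 Generic Tests

The outcome of a generic test is a truth value that may increase in stages. We first define the algebras of such outcomes.

**Definition 3.1.** Let $R$ be a continuous lattice and $P$ a poset. For monotone maps $\varphi,\psi:P\to R$, write $\varphi\preceq\psi$ if
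$$\text{for all }p\in P\text{ and }q\ll\varphi(p)\text{ there is }p'\geq p\text{ with }q\sqsubseteq\psi(p').$$
This is a preorder, by the interpolation property of $\ll$, and it contains the pointwise order. The associated poset $R_P$ is a **generic power** of $R$.

For $R=\mathbb I$, the condition says that $\varphi(p)\le\sup_{p'\ge p}\psi(p')$ for all $p$.

**Lemma 3.2.**

1. *$R_P$ is a complete lattice, and suprema are computed pointwise on representatives.*
2. *If $R$ is an algebra for a signature, finitary or not, then so is $R_P$ under the pointwise operations.*
3. *For $q\in R$, the set $\Omega_q=\{[\varphi]\mid q\ll\varphi(p)\text{ for some }p\}$ is open, and its defining condition does not depend on the representative.*
4. *$(R\times R')_P\cong R_P\times R'_P$.*

*Proof.* We first show that every continuous map $F:R^B\to R$ respects $\preceq$. Suppose that $\varphi_b\preceq\psi_b$ for all $b\in B$, and let $q\ll F((\varphi_b(p))_b)$. By continuity there are $q_b\ll\varphi_b(p)$, all but finitely many equal to $\bot$, with $q\sqsubseteq F((q_b)_b)$. Increasing $p$ finitely many times gives $p'$ with $q_b\sqsubseteq\psi_b(p')$ for all $b$. Hence $q\sqsubseteq F((\psi_b(p'))_b)$.

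Taking $F$ to be the supremum proves (1). It also shows that every class has a greatest representative, which depends monotonically on the class. So directed families in $R_P$, and in its powers, lift to pointwise directed families.

For (2), the operations respect $\preceq$ by the first paragraph. They are continuous by (1) and the lifting of directed families, and the inequalities hold pointwise.

For (3), suppose that $q\ll\varphi(p)$ and $\varphi\preceq\psi$. Interpolation gives $q\ll\psi(p')$ for some $p'$. Thus $\Omega_q$ is a well-defined upper set. It is open because directed families lift and $\{r\mid q\ll r\}$ is open in $R$.

For (4), the relation $\preceq$ holds for a pair exactly when it holds in both components. One direction uses $\bot$ in the other component, and the converse increases $p$ twice. ∎

**Definition 3.3.** A **generic test** on a DCPO $D$, with values in $R$, is a set $H$ of monotone maps $D\to R$ with the following property. Whenever $f\in H$, $W\subseteq D$ is directed and $q\ll f(\bigsqcup W)$, there are $g\in H$ and $w\in W$ such that $f\sqsubseteq g$ and $q\sqsubseteq g(w)$.

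A singleton $\{h\}$ is a generic test exactly when $h$ is continuous. We call such an $h$ an *ordinary test*.

Order $H$ pointwise, and define $\mathrm{ev}:D\to R_H$ by $\mathrm{ev}(d)=[f\mapsto f(d)]$. This map is continuous by Definition 3.3 and Lemma 3.2(1). If $R$ is an algebra, we define the *outcome* of $H$ on $x\in T(D)$ by
$$\langle x,H\rangle=\mathrm{ev}^\dagger(x)\in R_H .$$
The quotient map and the evaluations at $f\in H$ are morphisms on the algebra of monotone maps $H\to R$. Therefore
$$\langle k[a],H\rangle=\big[f\mapsto (f\circ a)^\dagger(k)\big].\tag{1}$$
For instance, in the probabilistic theory the outcome on $\sum_i r_i\,\eta(d_i)$ is the class of $f\mapsto\sum_i r_if(d_i)$. Note that the definitions of $H$ and $R_H$ do not refer to $T(D)$.

## 4 Couplings

Fix a finitary signature and an algebra $R$ whose underlying DCPO is a continuous lattice. For a relation $S\subseteq I\times J$ and a map $c:I\to R^n$, define $Sc:J\to R^n$ by
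$$(Sc)(j)=\bigsqcup\{c(i)\mid (i,j)\in S\}.$$
We write $\pi_1,\pi_2$ for the projections of a relation.

**Definition 4.1.** The signature **has couplings** over $R$ if the following holds. For every finite set $I$, term $k\in T(I)$ and open neighbourhood $N$ of $k$, there are
$$k_0\in N,\qquad n\in\mathbb N,\qquad c:I\to R^n,\qquad q\ll c^\dagger(k)$$
with these two properties.

- **(C1)** For every finite set $E$ and map $\pi:E\to I$, the set $\Phi(\pi)=\{u\in T(E)\mid k_0\sqsubseteq u[\pi]\}$ is compact.
- **(C2)** If $J$ is finite, $S\subseteq I\times J$, $v\in T(J)$ and $q\sqsubseteq(Sc)^\dagger(v)$, then there is $u\in T(S)$ with $k_0\sqsubseteq u[\pi_1]$ and $u[\pi_2]\sqsubseteq v$.

Informally, (C2) says that a computation that passes finitely many checks can be matched with $k_0$ along $S$.

For the standard theories, we specify $(c,q)$ as a finite list of maps $c_l:I\to\mathbb I$ with thresholds $q_l<c_l^\dagger(k)$. A *may check* is evaluated in $\mathbb I^\vee$, and a *must check* in $\mathbb I^\wedge$. Lower theories use may checks, upper theories use must checks, and convex theories use both. Since $0\ll0$, unused coordinates of $R^n$ can be filled with zeros.

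**Proposition 4.2.** *The lower, upper and convex theories have couplings over their truth values.*

*Proof.* For finite $I$, the algebra $T(I)$ consists of the nonempty subsets of $I$, ordered by $\subseteq$, $\supseteq$ or equality, respectively. These algebras are finite, so (C1) holds.

Given $k=A\subseteq I$, take $k_0=A$. The may checks are the characteristic functions $\chi_{\{i\}}$ for $i\in A$, and the must check is $\chi_A$. All thresholds are $1/2$. Given $v=B\subseteq J$, put $u=S\cap(A\times B)$. Then $\pi_1(u)\subseteq A$ and $\pi_2(u)\subseteq B$. If $B$ passes the may checks, then $\pi_1(u)=A$. If it passes the must check, then $\pi_2(u)=B$. This gives (C2) in all three cases. ∎

The other four theories are treated in Section 6.

## 5 Completeness

Throughout this section the signature has couplings over $R$. We fix a DCPO $D$, a generating subset $G$, an open set $O\subseteq T(D)$ and a point $x\in O$. Our goal is a test that separates $x$ from the complement of $O$.

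By Lemma 2.2, there are a finite set $I$, a term $k\in T(I)$ and a map $a:I\to G$ with $k[a]\sqsubseteq x$ and $k[a]\in O$. Apply Definition 4.1 to $N=\{k'\mid k'[a]\in O\}$, and fix the resulting $k_0,n,c,q$.

### 5.1 Safe Sets

We call a finite set $E\subseteq I\times D$ **safe** if $u[\pi_2]\in O$ for all $u\in\Phi(\pi_1)\subseteq T(E)$. Here $E$ is ordered discretely. We associate with $E$ the monotone map
$$h_E:D\to R^n,\qquad h_E(z)=\bigsqcup\{c(i)\mid (i,d)\in E,\ d\sqsubseteq z\}.$$

**Lemma 5.1.**

1. *The graph of $a$ is safe.*
2. *Let $E$ be safe, let $F$ be a finite set, and let $\pi:F\to I$ and $e:F\to D$ be maps. Suppose that for each $z\in F$ there is $(\pi(z),d)\in E$ with $d\sqsubseteq e(z)$. Then $u[e]\in O$ for all $u\in\Phi(\pi)$.*
3. *Let $E$ be safe, let $(i,d)\in E$, and let $W$ be directed with $d\sqsubseteq\bigsqcup W$. Then $E\cup\{(i,w)\}$ is safe for some $w\in W$.*

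*Proof.* (1) On the graph we have $\pi_2=a\circ\pi_1$. So $u\in\Phi(\pi_1)$ implies $u[\pi_2]\sqsupseteq k_0[a]\in O$.

(2) Choose $r:F\to E$ with $\pi_1r=\pi$ and $\pi_2r\sqsubseteq e$. If $u\in\Phi(\pi)$, then $u[r]\in\Phi(\pi_1)$. Hence $u[e]\sqsupseteq u[r][\pi_2]\in O$.

(3) Let $F=E\sqcup\{*\}$. Extend $\pi_1$ to $\pi:F\to I$ by $\pi(*)=i$. For $z\in D$, extend $\pi_2$ to $e_z:F\to D$ by $e_z(*)=z$. By (2), we have $u[e_{\bigsqcup W}]\in O$ for all $u\in\Phi(\pi)$. By Lemma 2.2(1), the sets
$$\{u\in T(F)\mid u[e_w]\in O\}\qquad(w\in W)$$
therefore form a directed open cover of $\Phi(\pi)$. By (C1), one of them contains $\Phi(\pi)$. For this $w$, the set $E\cup\{(i,w)\}$ either equals $E$ or is a copy of $F$ with projections $\pi$ and $e_w$. In both cases it is safe. ∎

**Lemma 5.2.** *Let $E$ be safe, $J$ a finite set, $b:J\to D$ and $v\in T(J)$. If $q\sqsubseteq(h_E\circ b)^\dagger(v)$, then $v[b]\in O$.*

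*Proof.* Let $S$ consist of the pairs $(i,j)$ for which there is $(i,d)\in E$ with $d\sqsubseteq b(j)$. Then $Sc=h_E\circ b$. So (C2) gives $u\in T(S)$ with $k_0\sqsubseteq u[\pi_1]$ and $u[\pi_2]\sqsubseteq v$. Lemma 5.1(2), applied with $F=S$ and $e=b\circ\pi_2$, gives $u[\pi_2][b]\in O$. Hence $v[b]\in O$. ∎

### 5.2 Arbitrary DCPOs

**Theorem 5.3.** *Suppose a finitary signature has couplings over $R$, and let $D$ be any DCPO. For every open $O\subseteq T(D)$ and $x\in O$, there are $n\in\mathbb N$, a generic test $H$ with values in $R^n$, and $q\in R^n$ such that*
$$x\in\{y\mid\langle y,H\rangle\in\Omega_q\}\subseteq O.$$
*Consequently, $x\sqsubseteq y$ holds in $T(D)$ if and only if $\langle x,H\rangle\sqsubseteq\langle y,H\rangle$ for all generic tests $H$ with values in finite powers of $R$. The algebra $T(D)$ is isomorphic to the least subset of $\prod_{n,H}(R^n)_H$ that contains the evaluations at points of $D$ and is closed under the operations and directed suprema.*

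*Proof.* Take $G=D$ and $H=\{h_E\mid E\text{ safe}\}$.

We check that $H$ is a generic test. Let $E$ be safe and $W$ directed. Apply Lemma 5.1(3) successively to the finitely many pairs $(i,d)\in E$ with $d\sqsubseteq\bigsqcup W$. This gives a safe set $E'\supseteq E$. Choose $w\in W$ above all the elements of $W$ that were used. Then $h_E\sqsubseteq h_{E'}$ and $h_E(\bigsqcup W)\sqsubseteq h_{E'}(w)$, as required.

If $E$ is the graph of $a$, then $c\sqsubseteq h_E\circ a$, and so $q\ll(h_E\circ a)^\dagger(k)$. By (1), we have $\langle k[a],H\rangle\in\Omega_q$. Hence $\langle x,H\rangle\in\Omega_q$.

Now suppose that $\langle y,H\rangle\in\Omega_q$. By Lemma 2.2(2), there is $v[b]\sqsubseteq y$, with $b$ defined on a finite set, whose outcome also lies in $\Omega_q$. By (1), we have $q\ll(h_E\circ b)^\dagger(v)$ for some safe $E$. Lemma 5.2 gives $v[b]\in O$, and thus $y\in O$.

For the statement about the order, take $O$ to be the complement of ${\downarrow}y$. So the morphism from $T(D)$ to the product is an order embedding. Its image is therefore closed under directed suprema, as well as under the operations. By Lemma 2.2(2), it is the least such subset containing the evaluations. ∎

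### 5.3 Countably Related DCPOs

When there are only countably many requirements, we can meet them all along one sequence of safe sets.

**Definition 5.4.** A DCPO $D$ is **countably related** if there are a continuous DCPO $X$, countably many pairs $(s_l,t_l)$ in $X$, and a continuous map $\rho:X\to D$ that is universal among the continuous maps $g$ from $X$ to a DCPO with $g(s_l)\sqsubseteq g(t_l)$ for all $l$.

Every continuous DCPO is countably related. So is every DCPO that has a presentation in the sense of [13] with countably many covers: take for $X$ the ideal completion of the generators. There is no bound on the size of $X$.

**Theorem 5.5.** *Suppose a finitary signature has couplings over $R$, and let $D$ be countably related. Then the Scott topology of $T(D)$ is generated by the maps $h^\dagger$ for ordinary tests $h:D\to R$. In particular, $x\sqsubseteq y$ if and only if $h^\dagger(x)\sqsubseteq h^\dagger(y)$ for all such $h$.*

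*Proof.* By universality, $\rho(X)$ generates $D$. Take $G=\rho(X)$ and write $a=\rho\circ a'$. Call a finite subset of $I\times X$ safe if its image in $I\times D$ is safe.

Starting from the graph $E_0$ of $a'$, we construct safe sets $E_0\subseteq E_1\subseteq\cdots$ such that, for each $(i,z)\in E_m$:

- $E_{m+1}$ contains a pair $(i,z')$ with $z'\ll z$;
- $E_{m+1}$ contains $(i,t_l)$ whenever $l\le m$ and $z\sqsubseteq s_l$.

Additions of the first kind are possible by Lemma 5.1(3), with $W=\{\rho(z')\mid z'\ll z\}$. Additions of the second kind preserve safety by Lemma 5.1(2), since $\rho(z)\sqsubseteq\rho(t_l)$.

Let $U_i$ be the upper set generated by all $z$ with $(i,z)\in\bigcup_mE_m$. The first requirement makes $U_i$ open. The second ensures that $s_l\in U_i$ implies $t_l\in U_i$. Hence
$$g(z)=\bigsqcup\{c(i)\mid z\in U_i\}$$
is continuous and satisfies $g(s_l)\sqsubseteq g(t_l)$. It thus factors as $g=h\circ\rho$ with $h:D\to R^n$ continuous.

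Since $c\sqsubseteq h\circ a$, we have $q\ll h^\dagger(x)$. Suppose that $q\ll h^\dagger(y)$. Lemma 2.2(2) gives a finite set $J$, a map $b:J\to X$ and $v\in T(J)$ with $v[\rho b]\sqsubseteq y$ and $q\ll(gb)^\dagger(v)$. For large $m$, all relations $b(j)\in U_i$ are witnessed in $E_m$. The image $E$ of such an $E_m$ satisfies $gb\sqsubseteq h_E\,\rho\, b$. Lemma 5.2 now gives $v[\rho b]\in O$, so $y\in O$.

Thus $x\in\{y\mid q\ll h^\dagger(y)\}\subseteq O$. The $n$ components of $h$ are the required tests. ∎

## 6 Examples

We now verify the coupling condition for the four theories that involve probability. Then we state what the theorems say about powerdomains.

### 6.1 Probabilistic and Mixed Choice

For a finite set $I$, let $\Delta(I)=\{\nu\in[0,\infty)^I\mid\sum_i\nu_i\le1\}$, ordered pointwise. Let $\mathcal K(I)$ be the space of nonempty convex subsets of $\Delta(I)$ that are compact in the Euclidean topology. By Blaschke's selection theorem, it is compact in the Hausdorff metric. We preorder it by
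$$\text{lower: }A\subseteq{\downarrow}B,\qquad\text{upper: }B\subseteq{\uparrow}A,\qquad\text{convex: both}.$$
Each of these relations is closed in the Hausdorff metric. For the purely probabilistic theory, we restrict $\mathcal K(I)$ to singletons and follow the lower case.

We use the freeness theorems of Jones [12] and of Keimel and Plotkin [15, Section 3], specialized to finite discrete DCPOs.

**Fact 6.1.** *For the probabilistic and mixed theories and finite $I$, the algebra $T(I)$ is the poset associated with the preorder on $\mathcal K(I)$. Here $\eta(i)=\{\delta_i\}$ and $0=\{0\}$, the operations $+_r$ act elementwise, and $\cup$ is the convex hull of the union.*

In [15], the class of $A$ is represented by ${\downarrow}A$, ${\uparrow}A$ or ${\downarrow}A\cap{\uparrow}A$, respectively. For $c\in[0,\infty)^I$, we put
$$\mathrm{may}_A(c)=\max_{\nu\in A}\nu\cdot c,\qquad\mathrm{must}_A(c)=\min_{\nu\in A}\nu\cdot c .$$

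**Lemma 6.2.**

1. *For a map $\pi$ between finite sets, $T(\pi)$ is induced by the pushforward $A\mapsto\pi_*A$. For $c:I\to\mathbb I$, the value of $c^\dagger$ at $A$ is $\mathrm{may}_A(c)$ in $\mathbb I^\vee$ and $\mathrm{must}_A(c)$ in $\mathbb I^\wedge$.*
2. *The quotient map $\mathcal K(I)\to T(I)$ is continuous from the Hausdorff metric to the Scott topology.*

*Proof.* (1) A directed family in $\mathcal K(I)$ has a cluster point. Since the preorder is closed, every cluster point represents the supremum. The stated maps are monotone and metrically continuous, so they are Scott continuous. They also preserve the operations and have the correct values on generators.

(2) Since $r\cdot A$ is continuous in $r$, every Scott neighbourhood of $A$ contains $\theta A$ for some $\theta<1$. It suffices to show that $\theta A\sqsubseteq B$ for all $B$ close to $A$.

The set ${\uparrow}\theta A$ is a Euclidean neighbourhood of $A$ in $\Delta(I)$, which settles the upper case. For the lower case, use convexity to choose $\nu_0\in A$ whose support contains the support of every element of $A$. Let $\delta>0$ be a lower bound for its nonzero coordinates. For $\nu\in A$, every point of $\Delta(I)$ within $(1-\theta)\delta$ of $\theta\nu+(1-\theta)\nu_0\in A$ lies above $\theta\nu$. Hence $\theta A\subseteq{\downarrow}B$ for $B$ close to $A$. The convex case is the conjunction of the two. ∎

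**Proposition 6.3.** *The probabilistic and mixed theories have couplings over their truth values.*

*Proof.* A term $k$ is represented by a polytope $A$. Choose $0<\theta<1$ with $\theta A\in N$, and put $k_0=\theta A$. The set $\{B\in\mathcal K(E)\mid\theta A\sqsubseteq\pi_*B\}$ is closed, hence compact. So (C1) follows from Lemma 6.2.

*The checks.* Let $s$ be $\mathrm{may}_A$ or $\mathrm{must}_A$, as the theory requires. In the convex case we carry out this step for both. The function $s$ is a maximum or minimum of finitely many linear forms with nonnegative coefficients. With $0\cdot\infty=0$, it therefore extends to a map $[0,\infty]^I\to[0,\infty]$ that is continuous for the usual compact topologies. Thus $Z=\{c\mid s(c)\ge1\}$ is compact.

For $c\in Z$, put $c'=\min(tc,M)$, with $t<1$ close to $1$ and $M$ large. Then $c'$ is finite, $s(c')>\theta$, and ${\uparrow}c'$ is a neighbourhood of $c$. So there are finitely many $c_l\in[0,\infty)^I$ with $s(c_l)>\theta$ and $Z\subseteq\bigcup_l{\uparrow}c_l$. Our checks are $\varepsilon c_l$ with threshold $\varepsilon\theta$, where $0<\varepsilon\le1$ is chosen so that all values lie in $\mathbb I$.

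Let $S\subseteq I\times J$, and suppose that $B\in\mathcal K(J)$ passes these checks. Let $s'(c)$ be $\mathrm{may}_B(Sc)$ or $\mathrm{must}_B(Sc)$, correspondingly. Then $s'$ is monotone and homogeneous, and $s'(c_l)\ge\theta$ for all $l$. If $s(c)>0$, then $c/s(c)$ lies above some $c_l$. It follows that
$$s'(c)\ge\theta\,s(c)\qquad\text{for all }c\in[0,\infty)^I.\tag{2}$$

*The coupling.* For $\mu\in\Delta(J)$, let
$$L(\mu)=\{\pi_{1*}\omega\mid\omega\in\Delta(S),\ \pi_{2*}\omega\le\mu\}.$$
This set and $L(B)=\bigcup_{\mu\in B}L(\mu)$ are Euclidean compact convex lower sets. For $c\ge0$, the maximum of $\nu\cdot c$ on $L(\mu)$ is $\mu\cdot Sc$. It is attained by sending the mass at each $j$ to a related $i$ with $c(i)$ largest.

Suppose that $L$ is one of these lower sets and is disjoint from a nonempty compact convex set $Q\subseteq\Delta(I)$. Strictly separating $L$ from $Q+[0,\infty)^I$ gives $c\ge0$ with $\max_{\nu\in L}\nu\cdot c<\min_{\nu\in Q}\nu\cdot c$. Comparing this with (2), we obtain two conclusions.

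- If $B$ passes the may checks, then $\theta A\subseteq L(B)$. Here we take $Q$ to be a single point of $\theta A$.
- If $B$ passes the must checks, then $\theta A$ meets $L(\mu)$ for each $\mu\in B$. Here we take $Q=\theta A$.

Consider the compact convex set
$$U=\{\omega\in\Delta(S)\mid\pi_{1*}\omega\in\theta A,\ \pi_{2*}\omega\in{\downarrow}B\}.$$
By definition, $\pi_{1*}U\subseteq\theta A$ and $\pi_{2*}U\subseteq{\downarrow}B$. The first conclusion gives $\pi_{1*}U=\theta A$, and the second gives $B\subseteq{\uparrow}\pi_{2*}U$. So in each mixed theory $U$ is nonempty, $\theta A\sqsubseteq\pi_{1*}U$ and $\pi_{2*}U\sqsubseteq B$. In the purely probabilistic theory, any single point of $U$ has these properties. This proves (C2). ∎

### 6.2 Powerdomains

**Theorem 6.4.** *The conclusions of Theorems 5.3 and 5.5 hold for all seven standard theories. Moreover, the following hold for every DCPO $D$.*

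1. *The canonical map $T_{\mathrm{convex}}(D)\to T_{\mathrm{lower}}(D)\times T_{\mathrm{upper}}(D)$ is an order embedding, both for the nondeterministic and for the mixed theories.*
2. *The free Kegelspitze over $D$ order-embeds in each of the three mixed powerdomains. Each nondeterministic powerdomain order-embeds in its mixed counterpart.*

*Proof.* The first sentence follows from Propositions 4.2 and 6.3.

For (1), Lemma 3.2(4) decomposes $(R^n)_H$ into copies of $(\mathbb I^\vee)_H$ and $(\mathbb I^\wedge)_H$. These are algebras for the lower and the upper theory, respectively. So each component of $\langle-,H\rangle$ factors through $T_{\mathrm{lower}}(D)$ or $T_{\mathrm{upper}}(D)$, and Theorem 5.3 applies.

For (2), the truth values of the smaller theory extend to an algebra for the mixed theory. Hence so do their generic powers, and every outcome map factors through the mixed powerdomain. ∎

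Let $\mathcal V(D)$ be the Kegelspitze of continuous subprobability valuations on $D$. The *minimal valuations* form the closure $\mathcal M(D)$ of the simple valuations under directed suprema [9, 11].

**Corollary 6.5.** *Let $D$ be countably related.*

1. *$\mathcal M(D)$ is the free Kegelspitze over $D$.*
2. *The convex powerdomain of $D$ is the closure under directed unions of the pairs*
$$\big(\{U\text{ open}\mid U\cap F\neq\emptyset\},\ \{U\text{ open}\mid F\subseteq U\}\big),$$
*where $F$ ranges over the nonempty finite subsets of $D$.*

*Proof.* (1) Let $\iota:T(D)\to\mathcal V(D)$ extend $d\mapsto\delta_d$. Freeness gives $h^\dagger(x)=\int h\,d\iota(x)$, so $\iota$ is an order embedding by Theorem 5.5. Its image is $\mathcal M(D)$ by Lemma 2.2(2).

(2) The maps $\chi_{(t,1]}:\mathbb I\to\{0,1\}$ are continuous and preserve maxima and minima. So the tests $\chi_U$ already suffice in Theorem 5.5. The image is again determined by Lemma 2.2(2). ∎

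## 7 Incompleteness of Ordinary Tests

We now show that generic tests cannot be avoided. Let $Y$ be the set of finite binary words in the prefix order, with a top element $\top$ added. This is a countable complete lattice. A directed subset without a greatest element is an infinite set of words along one branch, and its supremum is $\top$.

An element $m\in T(\{0,1\})$ defines a binary operation $c\mapsto c^\dagger(m)$ on every algebra. This operation is continuous and is preserved by morphisms. We call $m$ *idempotent* if $m[!]=\eta(*)$ for the map $!:\{0,1\}\to\{*\}$. The operation is then idempotent in every algebra.

**Theorem 7.1.** *Consider any signature whose free algebras exist, and an idempotent $m\in T(\{0,1\})$. Suppose $\mathbb I$ has an algebra structure in which $m$ acts as the average or as the minimum. Then there is $x\neq\eta(\top)$ in $T(Y)$ such that every morphism into an algebra on a continuous DCPO identifies $x$ and $\eta(\top)$.*

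*Proof.* For each word $\sigma$, define
$$x_{\sigma,0}=\eta(\sigma),\qquad x_{\sigma,n+1}=m(x_{\sigma0,n},x_{\sigma1,n}).$$
By idempotence and monotonicity, these elements increase with $n$ and lie below $\eta(\top)$. Let $x_n$ be the $n$-th element for the empty word, and put $x=\bigsqcup_nx_n$.

Let $\varphi$ be a morphism into an algebra on a continuous DCPO, and let $q\ll\varphi(\eta(\top))$. The open set $\{d\mid q\ll\varphi(\eta(d))\}$ contains $\top$, so its complement is a tree without infinite branches. By König's lemma, the open set contains all words of some length $n$. Idempotence gives $q\sqsubseteq\varphi(x_n)$. Hence $\varphi(x)=\varphi(\eta(\top))$.

Now let $H$ consist of the characteristic functions of the sets ${\uparrow}E\cup\{\top\}$, where $E$ is a finite set of words with
$$\sum_{\sigma\in E}2^{-|\sigma|}<\tfrac12.$$
A sufficiently long word from any infinite chain can be added to $E$, so $H$ is a generic test. By Lemma 3.2(2), $\mathbb I_H$ is an algebra. The outcome $\langle x_n,H\rangle$ is represented by the map sending $f$ to its average or minimum over the words of length $n$. This value is always below $1/2$. Hence $\langle x,H\rangle\sqsubseteq[1/2]$, whereas $\langle\eta(\top),H\rangle=[1]$. ∎

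The theorem applies to every standard theory except the lower nondeterministic one. It also shows that adding operations cannot make the usual models free. Let $\mathcal C(D)=[[D\to\mathbb I]\to\mathbb I]$ be the continuation monad on DCPOs. By a *submonad* we mean a monad with a componentwise injective monad morphism to $\mathcal C$.

**Corollary 7.2.** *No submonad of $\mathcal C$ that contains the binary average or the binary minimum is the free algebra monad of a signature, whatever its arities. In particular, this holds for $\mathcal V$, for $\mathcal M$, and for every monad between them.*

*Proof.* Suppose that $\iota:T\to\mathcal C$ exhibits a free algebra monad as such a submonad. Then $\alpha(z)=\iota(z)(\mathrm{id})$ defines an Eilenberg–Moore algebra $\alpha:T(\mathbb I)\to\mathbb I$. Define operations on $\mathbb I$ by
$$\mathrm{op}(f,c)=\alpha\big(\mathrm{op}_{T(\mathbb I)}(\eta\circ f,c)\big).$$
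The Eilenberg–Moore laws imply that the surjection $\alpha$ preserves the operations. So $\mathbb I$ is an algebra, and $h^\dagger(z)=\alpha(T(h)(z))=\iota(z)(h)$ for every ordinary test $h$.

The element $m$ representing the average or minimum is idempotent, because $\iota$ is injective. Theorem 7.1 now gives $x\ne\eta(\top)$ with $\iota(x)=\iota(\eta(\top))$, which is a contradiction. Finally, $\mathcal V$ is a submonad of $\mathcal C$ by integration [12]. ∎

Jia, Lindenhovius, Mislove and Zamdzhiev show that every $\mathcal M$-algebra is a Kegelspitze, and they conjecture the converse [11, Introduction].

**Corollary 7.3.** *There is a Kegelspitze whose operations are not induced by any $\mathcal M$-algebra structure.*

*Proof.* Let $K$ be the free Kegelspitze over $Y$. Such a structure would be a Kegelspitze morphism $\alpha:\mathcal M(K)\to K$ with $\alpha(\delta_z)=z$. Then $\alpha\circ\mathcal M(\eta)$ would be a left inverse of the canonical map $K\to\mathcal M(Y)$. By Theorem 7.1, that map is not injective. ∎

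## 8 Arbitrary Kegelspitzen

For probabilistic choice, generic tests also handle algebras that are not free. This includes the initial algebra of any signature that extends the probabilistic theory. By Theorem 7.1, the following statement fails for ordinary linear functionals.

**Theorem 8.1.** *Let $K$ be a Kegelspitze and $x\not\sqsubseteq y$ in $K$. There is a generic test $H$ such that $\mathrm{ev}:K\to[0,\infty]_H$ is a morphism and $\mathrm{ev}(x)\not\sqsubseteq\mathrm{ev}(y)$. Hence every Kegelspitze is isomorphic to a subalgebra, closed under directed suprema, of a product of generic powers of $[0,\infty]$.*

*Proof.* We use the ordered form of Neumann's lemma [15, Section 2.1]: if $z+_rw\sqsubseteq z'+_rw$ for some $0<r<1$, then this holds for all such $r$. Taking $w=0$ and using continuity, we see that $r\cdot z\sqsubseteq r\cdot z'$ implies $z\sqsubseteq z'$ for $r>0$.

Let $F$ be the cone of formal finite nonnegative combinations of elements of $K$. A combination of total mass at most $1$ has a value in $K$. For $\alpha,\beta\in F$, write $\alpha\sqsubseteq\beta$ if the values of $\varepsilon\alpha$ and $\varepsilon\beta$ are so ordered, where $\varepsilon>0$ makes both masses at most $1$. By the first paragraph, the choice of $\varepsilon$ is irrelevant. This preorder extends the order of $K$, is compatible with addition and scaling, and has $0$ as a least element.

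Call a nonempty finite set $E\subseteq F$ *admissible* if no element of its convex hull is below $y$. For such $E$, define
$$h_E(\alpha)=\sup\{t\ge0\mid te\sqsubseteq\alpha\text{ for some }e\in\mathrm{conv}\,E\}.$$
This function is monotone, homogeneous and superadditive, and it increases with $E$. It satisfies $h_E(0)=0$ and $h_E(y)\le1$. Let $H$ consist of the restrictions of the $h_E$ to $K$. For some $\theta<1$, the set $\{\theta x\}$ is admissible, and $h_{\{\theta x\}}(x)\ge1/\theta$. Thus $\mathrm{ev}(x)\not\sqsubseteq\mathrm{ev}(y)$.

*Genericity.* Suppose that $te\sqsubseteq\bigsqcup W$, with $t>0$, $e\in\mathrm{conv}\,E$ and $W\subseteq K$ directed. Then $E\cup\{t^{-1}\bigsqcup W\}$ is admissible. For $w\in W$, consider the coefficient vectors of those convex combinations of $E$ and $t^{-1}w$ that are not below $y$. A single $\varepsilon$ serves for all these comparisons. By Lemmas 2.2(1) and 6.2(2), these sets of vectors therefore form a directed Euclidean open cover of a simplex. By compactness, $E'=E\cup\{t^{-1}w\}$ is admissible for some $w\in W$, and $h_{E'}(w)\ge t$.

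*A splitting property.* Let $E$ be admissible and $e\in\mathrm{conv}\,E$. Suppose that $e\sqsubseteq s\alpha+(1-s)\beta$ with $0<s<1$. We claim that $E\cup\{\alpha\}$ or $E\cup\{\beta\}$ is admissible. Otherwise there are $e_1,e_2\in\mathrm{conv}\,E$ and $0<\lambda,\mu\le1$ with
$$\lambda\alpha+(1-\lambda)e_1\sqsubseteq y,\qquad\mu\beta+(1-\mu)e_2\sqsubseteq y.$$
Multiply these inequalities by $s/\lambda$ and $(1-s)/\mu$, add them, and divide by the sum of the two factors. This puts a convex combination of $e,e_1,e_2$ below $y$, which is a contradiction.

*Linearity.* By homogeneity and superadditivity, it remains to prove the following. If $te\sqsubseteq\alpha+\beta$ with $e\in\mathrm{conv}\,E$ and $0\le q<t$, then $h_{E''}(\alpha)+h_{E''}(\beta)\ge q$ for some admissible $E''\supseteq E$.

Let $M$ be the supremum of $h_{E'}(\alpha)$ over all admissible $E'\supseteq E$. If $M\ge t$, we are done. Otherwise choose $\delta>0$ with $M+\delta<t$ and $2\delta\le t-q$, and an admissible $E'\supseteq E$ with $h_{E'}(\alpha)\ge M-\delta$. Apply the splitting property to $E'$, with $s=(M+\delta)/t$ and the elements
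$$\frac{\alpha}{M+\delta},\qquad\frac{\beta}{t-M-\delta}.$$
The first cannot be added to $E'$, by the definition of $M$. Adding the second gives an admissible $E''$ with $h_{E''}(\alpha)+h_{E''}(\beta)\ge t-2\delta\ge q$. ∎

## 9 Related Work

Our signatures are those of [1]. Free algebras over arbitrary DCPOs can also be obtained from the adjoint functor theorem [2], from presentations [13] and from D-completions [14]. Xie, Chen and Kou construct power structures over directed spaces [20]. These constructions generate the required order or topology from suitable rules. Theorem 5.3 compares the result with algebras of numerical functions that are defined independently of those rules.

Battenfeld, Keimel and Streicher [5] study algebras induced by an algebra of observations. Heckmann [10] describes the convex powerdomain of a continuous DCPO by may and must observations, and Corollary 6.5(2) extends that point of view. Corollary 6.5(1) extends the freeness theorem of Jones [12]. Keimel and Plotkin [15] treat mixed choice over continuous DCPOs, assuming coherence in the convex case. We use their freeness results only for finite sets. The recent solution of the Jung–Tix problem [7] also concerns continuous DCPOs.

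The case of Theorem 7.1 for the upper nondeterministic theory should not be regarded as new. Chen, Kou and Lyu [6] show that the free upper powerdomain of a quasicontinuous DCPO can differ from its semilattice of compact saturated sets. Goubault-Larrecq and Jia [9] prove that $\mathcal M\neq\mathcal V$, so the canonical map from the free Kegelspitze to $\mathcal V(D)$ need not be surjective. Corollaries 7.2 and 7.3 rest on its failure to be injective.

Several of our techniques have well-known sources. Generic powers are a form of the Boolean-valued structures used in forcing, and they play the role that Boolean algebras play in the theorems of Funayama [8] and Barr [4]. For the upper nondeterministic theory, separation by Boolean-valued observations already follows from Funayama's theorem. Vickers and Townsend [19] give a related pointfree description of the double powerlocale.

Condition (C2) is an approximate form of relation lifting [3] and of Jones's splitting lemma [12]. The construction in Theorem 5.5 follows the pattern of the Rasiowa–Sikorski lemma [17]. Similar finite selections are used for Scott topologies on products by Xu [21] and in the work cited there. The splitting property in Theorem 8.1 is the classical argument for separation by complementary convex sets [16]. Hahn–Banach theorems for continuous d-cones are developed in [18].

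## 10 Conclusions and Future Work

We have described the free algebras of the seven standard theories of choice over all DCPOs. They are algebras of functionals on generic tests, generated by the evaluations. Ordinary tests give the same algebras over countably related DCPOs. For six of the theories they give proper quotients in general, and the valuations monads admit no algebraic presentation at all.

Two questions remain open. We have shown that the coupling condition is sufficient, but not that it is necessary. Moreover, our proofs use excluded middle and compactness, and we do not know which parts of Theorem 6.4 hold constructively for the quotient inductive-inductive types of [1].
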